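\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ba}{\mathbf a}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{\large An exact Peierls substitution in spectral energy windows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

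\begin{abstract}
We consider a $2d$ periodic Schr\"odinger operator in a weak bounded magnetic field, which need not vary slowly. We prove that below any fixed energy this operator is unitarily equivalent to a magnetic matrix of Peierls type. There is no error term and no assumption on gaps, crossings or Chern numbers. We also determine the smallest possible size of the blocks of this matrix.

Near a non-degenerate minimum of the first Bloch eigenvalue the effective Hamiltonian can be taken to be a scalar magnetic pseudodifferential operator, and we compute two terms of its symbol. For slowly varying fields of strength $\epsilon$ we deduce Onsager's rule in a window independent of $\epsilon$, and we locate the low lying spectral islands with the optimal precision $O(\epsilon^2)$. This strengthens results of Cornean, Helffer and Purice.
\end{abstract}

\tableofcontents

\section{Introduction}

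\subsection{Earlier work and the organization of the paper}

The Peierls substitution \cite{Pe} predicts that a Bloch band $\lambda_0(\theta)$ in a weak magnetic field $B=\curl A$ is governed by the operator $\lambda_0(-i\nabla-A)$. If the band is surrounded by spectral gaps and has a localized Wannier basis, this can be made exact by correcting the symbol. See \cite{HS1,Ne} for constant fields and \cite{CIP} for non-constant ones.

Without a gap, two kinds of results are available. Grushin problems \cite{HS2,GMS,IP} characterize the spectrum exactly, through an operator which depends nonlinearly on the spectral parameter. Almost invariant subspaces \cite{PST,FT} yield a self-adjoint effective Hamiltonian, but only an approximate one, and the chosen bands must not touch the others.

Cornean, Helffer and Purice \cite{CHP1,CHP2} studied the bottom of the spectrum for the fields
\begin{equation}\label{slow}
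B(x)=\epsilon\big(B_0+\kappa\, b(\epsilon x)\big),\qquad B_0>0,\quad b\in BC^\infty(\R^2).
\end{equation}
In \cite{CHP2} they assume only that $\lambda_0$ has a unique non-degenerate minimum, equal to $0$. For small $\kappa$ they find a periodic symbol whose quantization reproduces the spectrum in $[0,N\epsilon]$ up to $O(\kappa\epsilon+\epsilon^2)$. They deduce that the first spectral islands have widths $O(\kappa\epsilon+\epsilon^{6/5})$, with $4/3$ in place of $6/5$ under time reversal symmetry. Their recent papers \cite{CHP3,CHP4} treat general elliptic periodic operators and need neither slow variation nor a Wannier basis. There the bands must be isolated at each quasi-momentum, and the errors are of order $\epsilon^2$ for the spectrum and $\epsilon$ for the time evolution.

We show that, for Schr\"odinger operators, the errors can be removed altogether. Theorem \ref{T1} gives an exact unitary equivalence with an energy independent magnetic matrix, in any fixed window $(-\infty,E]$ and for any weak bounded field. Theorem \ref{T2} shows that the block size of this matrix is minimal. In the setting of \cite{CHP2}, Theorem \ref{T3} replaces the window $[0,N\epsilon]$ by a fixed one and the error by zero; an explicit two-term symbol already gives $O(\epsilon^2)$. Theorem \ref{T4} describes the islands.

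Several ingredients come from earlier work. Quasi Wannier functions and their magnetic dressing are taken from \cite{CHP2,Ne}. Frames containing a prescribed energy window appear in \cite{SMV,CGLM}. Theorem \ref{T2} rests on the St\v reda formula (see \cite{CMM}), of which we rederive the case that we need. For constant fields, Onsager's rule \cite{On} and its first correction are known; see \cite{HS2,RB}. For the magnetic Laplacian without periodic terms, see \cite{HK,RV}. The use of ladder operators for non-constant fields goes back to \cite{AC,Iw}, and the superposition of coherent states along a curve is as in \cite{PU}. The step which makes the reduction exact is the choice \eqref{Q} of the reducing projection.

The remaining sections are as follows.
\begin{itemize}
\item Section \ref{S2} contains the statements and an outline of the proofs.
\item Section \ref{S3} builds a quasi Wannier system of minimal size.
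\item Section \ref{S4} sets up a calculus for operators depending on the field.
\item Section \ref{S5} proves Theorems \ref{T1} and \ref{T2}.
\item Sections \ref{S6} and \ref{S7} prove Theorems \ref{T3} and \ref{T4}.
\end{itemize}

\subsection{Notation}

We write $D=-i\nabla$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $u\wedge v=u_1v_2-u_2v_1$, $v^\perp=(-v_2,v_1)$, $\tau_\gamma v=v(\cdot-\gamma)$ and $\{g,g'\}=\partial_1g\,\partial_2g'-\partial_2g\,\partial_1g'$. Scalar products are antilinear on the left, and $0\in\mathbb N$. The indicator function of $(-\infty,E]$ is $1_{\le E}$. For operators, $O(\cdot)$ refers to the norm.

For closed sets $S,S'\subset\R$, let $d_E(S,S')$ be the least $d$ such that every point $\le E$ of either set is within distance $d$ of the other set. This is the Hausdorff distance in the window, in a form which is not disturbed by the endpoint.

\subsection{The Hamiltonian and the Peierls quantization}

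Let $\Gamma\subset\R^2$ be a lattice with unit cell $\mathcal E$ and dual lattice $\Gamma_*$, and let $\T_*=\R^2/\Gamma_*$. Fix smooth real $\Gamma$-periodic potentials $V$ and $A^\Gamma$. A \emph{field} is a smooth bounded real function $B$ on $\R^2$, with no bound on its derivatives. Let $\mathcal B_\delta$ be the set of fields with $\|B\|_\infty<\delta$, equipped with the supremum norm. Put
\[
|B|_p=\sup_x\frac{|B(x)|}{\langle x\rangle^{p}},\qquad
\eta=\sup_{x,x'}\frac{|B(x)-B(x')|}{\langle x-x'\rangle},\qquad
\varsigma=\|B\|_\infty^2+\eta .
\]
For the fields \eqref{slow} we have $\eta=O(\kappa\epsilon^2)$ and $\varsigma=O(\epsilon^2)$. For smooth $A$ with $\curl A=B$, consider on $\mathcal H=L^2(\R^2)$ the self-adjoint operator
\[
H^A=(D-A^\Gamma-A)^2+V .
\]
The transversal gauge is $A_B(x)=x^\perp\int_0^1sB(sx)\,ds$.

Let $\Lambda(x,y)=\exp(i\int_y^xA)$, the integral being taken along the segment. By Stokes' formula,
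\begin{equation}\label{stokes}
\Lambda(x,x-z)\,\Lambda(x-z,x-z-w)=e^{-\frac i2\bar B\,z\wedge w}\,\Lambda(x,x-z-w),
\end{equation}
where $\bar B$ is the mean of $B$ over the triangle. The \emph{magnetic matrix} with coefficients $k(\alpha,\gamma)\in M_n(\C)$ is the operator on $\ell^2(\Gamma;\C^n)$ with entries $\Lambda(\alpha,\gamma)k(\alpha,\gamma)$. For a symbol $\lambda(x,\xi)=\sum_{\gamma}\check\lambda(x,\gamma)e^{-i\xi\cdot\gamma}$, the magnetic Weyl quantization used in \cite{CHP2} reads
\[
\big(\Op^A(\lambda)v\big)(x)=\sum_{\gamma\in\Gamma}\Lambda(x,x-\gamma)\,\check\lambda(x-\gamma/2,\gamma)\,v(x-\gamma).
\]

For a constant field $\beta$ we use the gauge $\frac\beta2x^\perp$, write $H^\beta$, and denote the magnetic translations by $T_\gamma=e^{\frac i2\beta\gamma\wedge x}\tau_\gamma$. If $k(\alpha,\gamma)=k(\alpha-\gamma)$ decays rapidly, we call $\sum k(\gamma)e^{-i\theta\cdot\gamma}$ the symbol of the matrix. By \eqref{stokes}, the product of the matrices with symbols $g$ and $g'$ has the symbol
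\begin{equation}\label{moyal}
gg'+\tfrac i2\beta\{g,g'\}+O(\beta^2).
\end{equation}

\subsection{The Bloch-Floquet decomposition}

The transform $\hat v(\theta,x)=\sum_\gamma e^{i\theta\cdot\gamma}v(x-\gamma)$ decomposes $H^0$ into operators $\hat H(\theta)$ on the spaces $\mathscr F_\theta$ of $\theta$-quasiperiodic functions. Their eigenvalues $\lambda_0(\theta)\le\lambda_1(\theta)\le\cdots$ are continuous on $\T_*$. Conjugation by $e^{i\theta\cdot x}$ turns $\hat H(\theta)$ into $H(\theta)=(D+\theta-A^\Gamma)^2+V$, acting on periodic functions.

A \emph{smooth section} is a family of elements of $\mathscr F_\theta$ which is jointly smooth in $(\theta,x)$. The global smooth sections are exactly the transforms of Schwartz functions. A group of eigenvalues which is separated from the others over an open set defines there a vector bundle, locally spanned by smooth sections.

\section{The main results}\label{S2}

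\subsection{The number of quasi Wannier functions}

For $E\ge\min\lambda_0$ let $\mathcal V_\theta(E)=\Ran 1_{\le E}(\hat H(\theta))$ and $r(E)=\max_\theta\dim\mathcal V_\theta(E)$. When the dimension does not depend on $\theta$, these spaces form a vector bundle. Define
\[
n(E)=\begin{cases}r(E)+1&\text{if the dimension is constant and this bundle has non-zero Chern number,}\\ r(E)&\text{otherwise.}\end{cases}
\]
In particular $n(E)=1$ for $E<\min(\max\lambda_0,\min\lambda_1)$, whatever happens at higher energies.

\subsection{Statement of the theorems}

For $E<E'$, a \emph{flattening} of $(E,E')$ is a smooth non-decreasing function $f$ which satisfies $f(t)=t$ for $t\le E$ and is constant on $[E',\infty)$.

\begin{theorem}\label{T1}
Let $E\ge\min\lambda_0$ and $n=n(E)$. There exist $E'>E$ and $\delta>0$ with the following property. Let $f$ be a flattening of $(E,E')$ and $B=\curl A\in\mathcal B_\delta$. Then there are an isometry $W:\ell^2(\Gamma;\C^n)\to\mathcal H$, whose range contains $\Ran1_{\le E'}(H^A)$, and a bounded self-adjoint magnetic matrix $\hh^A$ such that:
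\begin{enumerate}
\item[\rm(i)] $f(H^A)W=W\hh^A$. Hence, for every bounded Borel function $\varphi$ vanishing on $(E,\infty)$,
\begin{equation}\label{exact}
\varphi(H^A)=W\varphi(\hh^A)W^* .
\end{equation}
\item[\rm(ii)] The coefficients $k^B$ of $\hh^A$ depend only on $B$, and $k^{\tau_\alpha B}(\gamma+\alpha,\gamma'+\alpha)=k^B(\gamma,\gamma')$. For constant $B$, the isometry $W$ commutes with the magnetic translations. For $B=0$, the symbol of the matrix has the eigenvalues $f(\lambda_j(\theta))$, $0\le j<n$.
\item[\rm(iii)] The map $B\mapsto k^B(\alpha,\gamma)$ is $C^\infty$ on $\mathcal B_\delta$, and for all $j,N,p\in\mathbb N$,
\[
\big|\mathrm d^jk^B(\alpha,\gamma)[B_1,\dots,B_j]\big|\le C_{j,N,p}\,\langle\alpha-\gamma\rangle^{-N}\prod_{i=1}^j|B_i(\cdot+\gamma)|_p .
\]
\end{enumerate}
\end{theorem}

Thus $H^A$ and $\hh^A$ have the same spectrum and spectral types in the window, and the same dynamics for all times. By (iii), the Taylor polynomial of degree $J-1$ of $k^B$ at $B=0$ approximates $\hh^A$ up to $O(\|B\|_\infty^J)$. Higher dimensions and interior windows are treated in Remark \ref{ext}.

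\begin{theorem}\label{T2}
Let $E'>E\ge\min\lambda_0$. Suppose that for each constant field $\beta$ near $0$ there is an isometry $\ell^2(\Gamma;\C^n)\to\mathcal H$ which commutes with the magnetic translations and whose range contains $\Ran 1_{\le E'}(H^\beta)$. Then $n\ge n(E)$.
\end{theorem}

For the other two theorems we adopt the setting of \cite{CHP2}.

\begin{hypothesis}\label{H}
The function $\lambda_0$ attains its minimum $0$ at a single point $\theta_0$. At that point it is a simple eigenvalue and has a positive definite Hessian.
\end{hypothesis}

Let $E_*>0$ be the largest number $\le\min\lambda_1$ such that $\theta_0$ is the only critical point of $\lambda_0$ in $\Sigma=\{\lambda_0<E_*\}$. Then $\Sigma$ is an open disc, which we identify with one of its lifts to $\R^2$. Choose on $\Sigma$ a smooth normalized eigenfunction $u(\theta)$ of $H(\theta)$ for $\lambda_0(\theta)$, and set
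\begin{equation}\label{mu}
\mu=\mathcal M+\nabla\lambda_0\wedge\mathcal A,\qquad
\mathcal M=\operatorname{Im}\langle\partial_1u,(H(\theta)-\lambda_0)\partial_2u\rangle,\qquad
\mathcal A=i\langle u,\nabla u\rangle .
\end{equation}
The derivatives are taken in $\theta$. The term $\mathcal M$ comes from the orbital magnetic moment, and $\mathcal A$ is the Berry connection.

\begin{theorem}\label{T3}
Assume Hypothesis \ref{H}. Let $0<E<E'<E_*$ and let $f$ be a flattening of $(E,E')$. There is $\delta>0$ such that each $B\in\mathcal B_\delta$ determines a real symbol $\lambda^B(x,\xi)$, continuous in $x$, smooth and $\Gamma_*$-periodic in $\xi$, and of class $BC^\infty$ if $B$ is, for which:
\begin{enumerate}
\item[\rm(i)] The parts of $\Op^A(\lambda^B)$ and of $H^A\otimes1_{L^2(\mathcal E)}$ in $(-\infty,E]$ are unitarily equivalent. In particular
\[
\sigma(H^A)\cap(-\infty,E]=\sigma\big(\Op^A(\lambda^B)\big)\cap(-\infty,E].
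\]
\item[\rm(ii)] Uniformly in $(x,\xi)$, and with each $\xi$-derivative,
\[
\lambda^B(x,\xi)=f(\lambda_0(\xi))+B(x)\,f'(\lambda_0(\xi))\,\mu(\xi)+O(\varsigma).
\]
Consequently $d_E\big(\sigma(H^A),\sigma(\Op^A(f(\lambda_0)+Bf'(\lambda_0)\mu))\big)\le C\varsigma$.
\end{enumerate}
If $A^\Gamma=0$, then $u$ can be chosen so that $\mu=0$.
\end{theorem}

So for $A^\Gamma=0$ and the fields \eqref{slow}, the uncorrected Peierls substitution is accurate to $O(\epsilon^2)$ in a fixed window, uniformly in $\kappa\in[0,1]$.

To describe the islands, define
\[
I(e)=\frac1\pi\int_{\{\lambda_0\le e\}}d\xi,\qquad \nu(e)=\frac1\pi\frac d{de}\int_{\{\lambda_0\le e\}}\mu\,d\xi .
\]
These functions are smooth on $[0,E_*)$, do not depend on the choice of $u$, and $I'>0$ (Subsection \ref{phase}). Extend them smoothly to small $e<0$, and fix $0<E<E'<E_*$. For small $\beta>0$ and $l\in\mathbb N$, let $e_l(\beta)$ be the solution $e\le E'$, if there is one, of Onsager's equation
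\[
I(e)=\big(2l+1+\nu(e)\big)\beta .
\]
Consecutive levels are at a distance comparable to $\beta$. For fixed $l$,
\[
e_l(\beta)=\big((2l+1)m+M\big)\beta+O(\beta^2),\qquad m=\tfrac12\big(\det\operatorname{Hess}\lambda_0(\theta_0)\big)^{1/2},\quad M=\mathcal M(\theta_0).
\]

\begin{theorem}\label{T4}
Assume Hypothesis \ref{H}.
\begin{enumerate}
\item[\rm(i)] Let $\beta>0$ and $\kappa\ge0$ be small, and let $B$ be any field with $\|B-\beta\|_\infty\le\kappa\beta$. Then $\sigma(H^A)\cap(-\infty,E]$ is covered by the intervals
\[
|e-e_l(\beta)|\le C\big((l+1)\kappa\beta+\beta^2\big),
\]
and each of them with $e_l(\beta)\le E$ meets $\sigma_\ess(H^A)$.
\end{enumerate}
Now let $B$ be given by \eqref{slow} with $B_0+\inf b>0$, and put $B_-=\inf B$, $B_+=\sup B$. For small $\epsilon$, uniformly in $\kappa\in[0,1]$:
\begin{enumerate}
\item[\rm(ii)] Every point of $\sigma(H^A)\cap(-\infty,E]$ is within $C\epsilon^2$ of some $e_l(\beta)$ with $\beta\in[B_-,B_+]$.
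\item[\rm(iii)] For each $N>0$,
\[
d_{N\epsilon}\Big(\sigma(H^A),\ \bigcup_{l\in\mathbb N}\big((2l+1)m+M\big)\,[B_-,B_+]\Big)\le C_N\,\epsilon^2 .
\]
\end{enumerate}
\end{theorem}

Part (i) produces at least $c\min(\kappa^{-1},\beta^{-1})$ gaps without slow variation. Part (iii) shows that $M$ affects the widths of the islands at order $\kappa\epsilon$, the size of the error in \cite{CHP2}. The exponent in (iii) is optimal: for $V=0$, $A^\Gamma=0$ and a non-degenerate magnetic well, the lowest eigenvalues are spaced at order $\epsilon^2$ \cite{HK,RV}. We do not claim a converse to (ii) for unbounded $l$.

\subsection{Outline of the proofs}

\begin{enumerate}
\item We find $n(E)$ Schwartz functions whose translates are orthonormal and span a space containing all the states of $H^0$ in the window.
\item After dressing with magnetic phases, this space contains the low energy states of $H^A$ only approximately. A smooth function of $H^A$ corrects it so that it contains them exactly. No Feshbach term then remains.
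\item Applying this on all the shifted lattices $y+\Gamma$ produces the symbol $\lambda^B$.
\item Action-angle coordinates provide an operator $\ba$ with $[\ba,\ba^*]\approx2B$. Comparing the spectra of $\ba^*\ba$ and $\ba\ba^*$ confines the spectrum to the islands, and quasimodes carried by level curves of $B$ fill them.
\end{enumerate}

\section{A minimal quasi Wannier system}\label{S3}

A row $\psi=(\psi_1,\dots,\psi_n)$ of Schwartz functions is \emph{adapted to} $E_2$ if, for each $\theta$, the map $\hat\psi(\theta):\C^n\to\mathscr F_\theta$ is an isometry whose range contains $\mathcal V_\theta(E_2)$.

\begin{proposition}\label{frame}
There is a row of $n=n(E)$ functions adapted to some $E_2>E$.
\end{proposition}

\begin{proof}
Write $\mathcal V_\theta=\mathcal V_\theta(E)$ and $r=r(E)$. Each $\theta'$ has a neighbourhood $U$ over which the first $\dim\mathcal V_{\theta'}$ eigenvectors span a smooth bundle $\mathcal V^U$, with $\mathcal V_\theta(E_2)\subset\mathcal V^U_\theta$ for $\theta\in U$ and $E_2$ close to $E$.

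\textbf{Step 1.} We construct $K(\theta):\mathscr F_\theta\to\C^n$, given by scalar products with $n$ smooth sections, which is injective on $\mathcal V_\theta$ for every $\theta$.

Let $\Omega=\{\dim\mathcal V_\theta=n\}$. This set is compact, and it is empty if $n=r+1$. If $n=r$, the first $r$ bands form a trivial bundle near $\Omega$. For $\Omega=\T_*$ this holds because the Chern number vanishes. Otherwise it holds because complex bundles over a proper open subset of the torus are trivial. So in all cases there is a map $K_0$ of the required form which is injective on $\mathcal V_\theta$ for $\theta\in\Omega$.

By compactness, finitely many smooth sections define a map $G(\theta):\mathscr F_\theta\to\C^{q}$ which is injective on every $\mathcal V_\theta$. After shrinking the sets $U$, it is injective on $\mathcal V^U_\theta$. Put $K=K_0+ZG$ with $Z\in\C^{n\times q}$. For small $Z$, injectivity persists over $\Omega$.

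If $\theta'\notin\Omega$, then $\mathcal V^U$ has rank $k<n$, and $(Z,\theta)\mapsto K(\theta)|_{\mathcal V^U_\theta}$ is a submersion into $\C^{n\times k}$. The non-injective matrices form a finite union of submanifolds of real codimension at least $2(n-k+1)>2$. Hence almost every $Z$ avoids them for all $\theta\in U$. Countably many such $U$ cover $\T_*\setminus\Omega$, so a suitable small $Z$ exists.

\textbf{Step 2.} Shrink the sets $U$ so that $K$ has a smooth left inverse $L_U:\C^n\to\mathcal V^U$. Glue finitely many of these by a partition of unity. We obtain $E_2>E$ and a smooth $L(\theta):\C^n\to\mathscr F_\theta$ with
\[
LKv=v\quad\text{for } v\in\mathcal V_\theta(E_2),\qquad \Ran L(\theta)\subset\mathcal V_\theta(E_3),\quad E_3=\max\lambda_{r-1}.
\]

\textbf{Step 3.} Let $S(\theta):\C^n\to\mathscr F_\theta$ be the transform of $n$ orthonormal smooth functions supported in a small disc inside $\mathcal E$. Unit vectors of $\mathcal V_\theta(E_3)$ are uniformly bounded functions. For a small enough disc we therefore have $\|1_{\le E_3}(\hat H(\theta))S(\theta)\|\le\frac12$, so $\Ran S\cap\Ran L=\{0\}$. Set
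\[
F=L+S(1-KL).
\]
If $Fc=0$, then $Lc=0$, hence $Sc=0$ and $c=0$. For $v\in\mathcal V_\theta(E_2)$ we have $FKv=v+S(Kv-Kv)=v$. Thus $\hat\psi=F(F^*F)^{-1/2}$ is adapted to $E_2$.
\end{proof}

\section{A calculus for magnetic families}\label{S4}

Let $\mathcal K,\mathcal K'$ each stand for $\mathcal H$ or $\ell^2(\Gamma;\C^n)$. Functions of $x$ and lattice translations act on both spaces. Put $\mathcal K_s=\langle x\rangle^{-s}\mathcal K$. For a family $T^A$ we write $T(B)=T^{A_B}$.

\begin{definition}
A family of operators $T^A:\mathcal K\to\mathcal K'$, defined for $\curl A\in\mathcal B_\delta$, is \emph{regular} if:
\begin{enumerate}
\item[(R1)] $T^{A+\nabla\phi}=e^{i\phi}T^Ae^{-i\phi}$ and $T^{\tau_\gamma A}=\tau_\gamma T^A\tau_{-\gamma}$.
\item[(R2)] $T^A$ and each of its iterated commutators with $x_1,x_2$ are bounded uniformly in $A$.
\item[(R3)] For $j,p\in\mathbb N$ there is $q\in\mathbb N$ such that, for every $s\in\mathbb Z$, the map $B\mapsto T(B)\in\mathcal L(\mathcal K_{s+q},\mathcal K'_s)$ is $C^j$ on $\mathcal B_\delta$, with $\|\mathrm d^iT(B)[B_1,\dots,B_i]\|\le C|B_1|_p\cdots|B_i|_p$ for $i\le j$.
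\end{enumerate}
\end{definition}

By (R2), a regular family is uniformly bounded from $\mathcal K_s$ to $\mathcal K'_s$ for each $s$.

\begin{lemma}\label{calc}
\begin{enumerate}
\item Sums, products and adjoints of regular families are regular.
\item If $T$ is regular and self-adjoint and $g\in C^\infty(\R)$, then $g(T)$ is regular.
\item If $T$ is regular and $T(0)=0$, then $\|T^A\|\le C\|B\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is Leibniz' rule and duality. For part 2 we may take $g$ compactly supported, so that $g(T)$ is an integral of $e^{itT}$ against a Schwartz function. We have
\begin{align*}
[x_j,e^{itT}]&=i\int_0^te^{irT}[x_j,T]e^{i(t-r)T}dr,\\
e^{itT(B)}-e^{itT(B')}&=i\int_0^te^{irT(B)}\big(T(B)-T(B')\big)e^{i(t-r)T(B')}dr .
\end{align*}
By induction, the first formula gives (R2) for $e^{itT}$ and the second then gives (R3). All bounds are polynomial in $t$, and the weight loss $q$ does not depend on $t$.

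For part 3, (R3) and the mean value theorem give $\|1_{\mathcal E+\alpha}T(B)1_{\mathcal E}\|\le C\langle\alpha\rangle^{-3}\|B\|_\infty$. By (R1),
\[
\|1_{\mathcal E+\alpha}T^A1_{\mathcal E+\gamma}\|\le C\langle\alpha-\gamma\rangle^{-3}\|B\|_\infty
\]
in every gauge. Schur's test concludes the proof.
\end{proof}

\begin{lemma}\label{examples}
The following families are regular:
\begin{enumerate}
\item $(Jc)(x)=\sum_\gamma\Lambda(x,\gamma)\psi(x-\gamma)c_\gamma$, for a row $\psi$ of Schwartz functions;
\item $\varphi(H^A)$, for $\varphi\in C^\infty(\R)$ constant near $+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (R1) is clear in both cases. In the gauge $A_B$, the phase of $\Lambda(x,\gamma)$ is the flux through the triangle $(0,\gamma,x)$. It is linear in $B$ and bounded by $C|B|_p\langle\gamma\rangle^{p+1}\langle x-\gamma\rangle^{p+1}$. Schur's test gives (R2) and (R3) for $J$.

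Let $\Pi^\Gamma=D-A^\Gamma-A$ and $R=(H^A+c)^{-1}$ with $c=\|V\|_\infty+1$. The operators $R$, $\Pi^\Gamma_jR$, $R\Pi^\Gamma_k$ and $\Pi^\Gamma_jR\Pi^\Gamma_k$ are uniformly bounded. Since $[x_j,\Pi^\Gamma_k]=i\delta_{jk}$ and $[x_j,R]=-2iR\Pi^\Gamma_jR$, the algebra that they generate is stable under commutators with $x_j$. This gives (R2) for all of them. Next, with $A'=A_{B-B'}$,
\[
\Pi^\Gamma(B)-\Pi^\Gamma(B')=-A',\qquad R(B)-R(B')=R(B)\big(\Pi^\Gamma(B)\cdot A'+A'\cdot\Pi^\Gamma(B')\big)R(B'),
\]
and $|A'(x)|\le|B-B'|_p\langle x\rangle^{p+1}$. So the increment of each of these operators is a sum of products of such operators with exactly one factor $A'_j$. Induction gives (R3). Finally, $\varphi(H^A)$ is a smooth function of $R$.
\end{proof}

\begin{remark}\label{param}
If $V$, $A^\Gamma$ and $\psi$ depend smoothly on a parameter $y$ in a compact manifold, the same proofs give joint smoothness in $(y,B)$, with uniform bounds. Indeed, a variation of $y$ changes $\Pi^\Gamma$ and $V$ by bounded functions.
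\end{remark}

\section{The exact reduction}\label{S5}

\subsection{The reducing projection and proof of Theorem \ref{T1}}

\begin{proposition}\label{red}
Let $\psi$ be adapted to $E_2$, and let $E_1<E_2$. For small $\delta$ there is a regular family of isometries $W:\ell^2(\Gamma;\C^n)\to\mathcal H$ with $W(0)=J(0)$ and $\Ran W\supset\Ran1_{\le E_1}(H^A)$.
\end{proposition}

\begin{proof}
The operator $J(0)$ is an isometry, and the range of $\pi=J(0)J(0)^*$ contains $\Ran1_{\le E_2}(H^0)$. Take a smooth function $\chi$ equal to $1$ on $(-\infty,E_1]$ and to $0$ on $[E_2,\infty)$. Define
\begin{equation}\label{Q}
Q=1-\big(1-\chi(H^A)\big)\,(1-JJ^*)\,\big(1-\chi(H^A)\big).
\end{equation}
This family is regular and self-adjoint. Since $\chi(H^0)(1-\pi)=0$, we have $Q(0)=\pi$. By Lemma \ref{calc}, $Q^2-Q=O(\|B\|_\infty)$, so for small $\delta$ the spectrum of $Q$ avoids $[\frac13,\frac23]$. The spectral projection $P$ of $Q$ for $(\frac12,\infty)$ is then a smooth function of $Q$. It is regular, and $P(0)=\pi$.

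If $v\in\Ran1_{\le E_1}(H^A)$, then $(1-\chi(H^A))v=0$. Hence $Qv=v$ and $Pv=v$.

By Lemma \ref{calc} again, $J^*PJ=1+O(\|B\|_\infty)$. So $W=PJ(J^*PJ)^{-1/2}$ is a regular isometry with $W(0)=J(0)$. The projection $P-WW^*$ is regular and vanishes at $B=0$. For small $\delta$ its norm is less than $1$, so it is zero.
\end{proof}

Let $\mathscr C$ be the algebra of smooth functions on $\R$ which are constant on $[E_1,\infty)$. For $\varphi\in\mathscr C$, the operator $\varphi(H^A)-\varphi(E_1)$ and its adjoint have their ranges in $\Ran W$. So $\varphi(H^A)$ commutes with $WW^*$, and
\begin{equation}\label{hom}
\hh_\varphi:=W^*\varphi(H^A)W\quad\text{is regular},\qquad \varphi(H^A)W=W\hh_\varphi,\qquad \hh_{\varphi_1\varphi_2}=\hh_{\varphi_1}\hh_{\varphi_2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\psi$ from Proposition \ref{frame}, choose $E'=E_1\in(E,E_2)$, and set $\hh^A=\hh_f$. If $\varphi$ vanishes on $(E,\infty)$, then $\varphi\circ f=\varphi$ and $\varphi(H^A)=\varphi(H^A)WW^*$. So (i) follows from \eqref{hom}.

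Define $k^B(\alpha,\gamma)=\Lambda(\gamma,\alpha)\hh^A(\alpha,\gamma)$. The covariance statements in (ii) follow from (R1). For $B=0$ the symbol is $\hat\psi(\theta)^*f(\hat H(\theta))\hat\psi(\theta)$. It has the stated eigenvalues, because $\Ran\hat\psi(\theta)\supset\mathcal V_\theta(E')$ and $f$ is constant above $E'$.

In the gauge $A_B$ we have $\Lambda(0,\alpha)=1$, so $k^B(\alpha,0)$ is an entry of $\hh(B)$. Thus (iii) for $\gamma=0$ follows from (R3). The general case follows by translation.
\end{proof}

\begin{remark}\label{ext}
(a) The proof applies in $\R^d$, with bounded closed $2$-forms as fields and $n=r(E)+\lfloor d/2\rfloor$. In Step 1 of Proposition \ref{frame} take $K_0=0$; the codimension $2(n-k+1)$ then always exceeds $d$.

(b) Suppose, as in \cite{CHP3,CHP4}, that $\lambda_{k-1}<\lambda_k$ everywhere and that $\max\lambda_{k-1}<E_-<E$. In the window $[E_-,E]$ the lowest $k$ bands can be discarded: \eqref{exact} holds for $\varphi$ supported there, with $n\le r(E)-k+1$.

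To see this, run Proposition \ref{frame} inside the span of the bands of index $\ge k$, projecting $S$ onto that span. In \eqref{Q} take $\chi\in C_0^\infty((\max\lambda_{k-1},E_2))$ equal to $1$ on an open interval $\mathcal I\supset[E_-,E]$. Then $\Ran W\supset\Ran1_{\mathcal I}(H^A)$. Let $f$ be smooth, non-decreasing, equal to the identity near $[E_-,E]$ and locally constant outside $\mathcal I$. The matrix $\hh=W^*f(H^A)W$ is the direct sum of a copy of $f(H^A)|_{\Ran 1_{\mathcal I}(H^A)}$ and another block $\hh'$. Let $\zeta$ be a smooth cut-off, equal to $1$ on $[E_-,E]$ and supported close to it. The regular family
\[
\zeta(\hh)-W^*\zeta(H^A)W=0\oplus\zeta(\hh')
\]
vanishes at $B=0$, where $\pi$ commutes with $f(H^0)$. Its norm is therefore less than $1$, and $\hh'$ has no spectrum in $[E_-,E]$.
\end{remark}

\subsection{Proof of Theorem \ref{T2}}

For $\beta=0$ the given isometry is decomposable, with fibres of rank $n$. Since $\dim\mathcal V_\theta(E')\ge r:=r(E)$ on a non-empty open set, $n\ge r$.

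It remains to treat the case $n(E)=r+1$, in which $\max\lambda_{r-1}\le E<\min\lambda_r$. Decrease $E'$ so that $E'<\min\lambda_r$ and Proposition \ref{red} applies with $E_1=E'$. Lemma \ref{calc}, applied to a bump function of $H^\beta$, shows that the middle third of $[E,E']$ is free of spectrum for small $\beta$. The spectral projection $P^\beta$ below this gap is then $\varphi(H^\beta)$ for a fixed $\varphi\in\mathscr C$.

By \eqref{hom}, $\hh_\varphi$ is a projection. Write its symbol as $p_0+\beta p_1+O(\beta^2)$, where $\Ran p_0$ is isomorphic to the bundle $\mathcal V(E)$. By \eqref{moyal},
\[
p_1=p_0p_1+p_1p_0+\tfrac i2[\partial_1p_0,\partial_2p_0].
\]
Multiplying by $1-2p_0$ and taking the trace gives $\tr p_1=-i\tr\big(p_0[\partial_1p_0,\partial_2p_0]\big)$. The mean of this function over $\T_*$ is a non-zero multiple $c$ of the Chern number.

Let $W'$ be any isometry, and $p$ any projection on $\ell^2(\Gamma;\C^{n'})$, both commuting with the magnetic translations. With the canonical basis $e_{\gamma,j}$,
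\[
\operatorname{Tr}(1_{\mathcal E}W'pW'^*1_{\mathcal E})=\sum_{\gamma,j}\|1_{\mathcal E-\gamma}W'pe_{0,j}\|^2=\sum_j\|pe_{0,j}\|^2 .
\]
For $W'=W$ and $p=\hh_\varphi$ this gives $\operatorname{Tr}(1_{\mathcal E}P^\beta1_{\mathcal E})=r+c\beta+O(\beta^2)$. For the given isometry and $p=1$, it shows that the same trace is at most $n$. Choosing $c\beta>0$ we obtain $n>r$. \qed

\section{The scalar effective Hamiltonian}\label{S6}

\subsection{The symbol and proof of Theorem \ref{T3} (i)}

Fix $E'<E_1<E_2<E_*$. For $y\in\R^2$, let $H_y^A$ be the operator with $V$ and $A^\Gamma$ replaced by $V(\cdot+y)$ and $A^\Gamma(\cdot+y)$. Its first Bloch function is $\phi_y(\theta,x)=e^{i\theta\cdot x}u(\theta,x+y)$. Take $\varrho\in C_0^\infty(\Sigma;[0,1])$ equal to $1$ on $\{\lambda_0\le E_2\}$. Take $S$ as in Step 3 of Proposition \ref{frame}, independent of $y$ and never parallel to $\phi_y$. Normalizing $\varrho\phi_y+(1-\varrho^2)S$ gives a function $\psi_y$ adapted to $E_2$. These data are smooth and $\Gamma$-periodic in $y$.

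Let $k_y^B$ be the coefficients of the resulting scalar matrix $\hh^A_{f,y}$. Define $\lambda^B$ by
\[
\check\lambda^B(x-\gamma/2,\gamma)=k_x^{B(\cdot+x)}(0,-\gamma).
\]
The stated regularity follows from (R3) and Remark \ref{param}. For $x=y+\alpha$, periodicity and covariance turn the right side into $k_y^{B(\cdot+y)}(\alpha,\alpha-\gamma)$. Therefore
\[
\Op^A(\lambda^B)=\int^\oplus_{\mathcal E}\hh_{f,y}^{A(\cdot+y)}\,dy\qquad\text{on}\quad L^2(\R^2)=\int_{\mathcal E}^\oplus\ell^2(y+\Gamma)\,dy .
\]
This operator is self-adjoint, so $\lambda^B$ is real. Since $H_y^{A(\cdot+y)}$ is a translate of $H^A$, part (i) follows from \eqref{exact} in each fibre. By \eqref{hom} we also have $\sigma(\Op^A(\lambda^B))\subset f(\sigma(H^A))$.

\subsection{The first correction and proof of Theorem \ref{T3} (ii)}

We have $|B(\cdot+\gamma)-B(\gamma)|_1\le\eta$. Theorem \ref{T1} (iii) therefore gives, uniformly in $y$,
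\begin{equation}\label{taylor}
k^B(\alpha,\gamma)=k^0(\alpha-\gamma)+B(\gamma)\,\partial_\beta k^\beta(\alpha-\gamma)\big|_{\beta=0}+O\big(\varsigma\langle\alpha-\gamma\rangle^{-N}\big).
\end{equation}
With the same error, $B$ may be evaluated at $\alpha$ or at the midpoint. It remains to compute the first order term for constant fields. We omit $y$, since \eqref{mu} does not change when $u$ is translated in $x$.

For $\varphi\in\mathscr C$, write the symbol of $\hh_\varphi$ as $\varphi(\lambda_0)+\beta\mu_\varphi+O(\beta^2)$. Brackets of functions of $\lambda_0$ vanish, so \eqref{moyal} and \eqref{hom} give
\[
\mu_{\varphi_1\varphi_2}=\varphi_1(\lambda_0)\mu_{\varphi_2}+\varphi_2(\lambda_0)\mu_{\varphi_1}.
\]
Let $\tilde f$ be a flattening of $(E'',E_1)$, where $E'<E''<E_1$, and let $t=\lambda_0(\theta)$.

If $t>E'$, then $f-f(E')$ is a product of two elements of $\mathscr C$ vanishing at $t$, so $\mu_f(\theta)=0$. If $t<E'$, then $f-f(t)=(\tilde f-t)f_1$ with $f_1\in\mathscr C$ and $f_1(t)=f'(t)$, so $\mu_f(\theta)=f'(t)\mu_{\tilde f}(\theta)$. It thus suffices to show that $\mu_{\tilde f}=\mu$ on $\{\lambda_0<E'\}$.

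Let $g\in\mathscr C$ equal $1$ on $(-\infty,E']$ and vanish on $[E'',\infty)$. Let $k^\beta$ now denote the coefficients of $\hh_{\tilde f}$, and put $w^\beta=g(H^\beta)We_0$. By (R3), $w^\beta$ is smooth in $\beta$ in every weighted space. By \eqref{hom},
\[
H^\beta w^\beta=g(H^\beta)W\hh_{\tilde f}e_0=\sum_\gamma k^\beta(\gamma)\,T_\gamma w^\beta .
\]
Differentiate at $\beta=0$ in the sense of distributions, and denote the derivative by a dot:
\[
\Big(H^0-\sum_\gamma k^0(\gamma)\tau_\gamma\Big)\dot w=\sum_\gamma\dot k(\gamma)\tau_\gamma w^0+\frac i2\sum_\gamma k^0(\gamma)\tau_\gamma(\gamma\wedge x)w^0-(D-A^\Gamma)\wedge x\,w^0 .
\]
Under the transform $v\mapsto e^{-i\theta\cdot x}\hat v$, the operators $x$, $\tau_\gamma$ and $D-A^\Gamma$ become $i\nabla_\theta$, $e^{-i\theta\cdot\gamma}$ and $\frac12\nabla H(\theta)$. On $\{\lambda_0<E'\}$ the vector $w^0$ becomes $u$. There the left side is orthogonal to $u$, and the right side is
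\[
\mu_{\tilde f}\,u-\tfrac i2\nabla\big(H(\theta)+\lambda_0\big)\wedge\nabla u .
\]
Hence
\[
\mu_{\tilde f}=\tfrac i2\big\langle u,\nabla(H(\theta)-\lambda_0)\wedge\nabla u\big\rangle+\nabla\lambda_0\wedge\mathcal A .
\]
Since $\big(\partial_j(H(\theta)-\lambda_0)\big)u=-(H(\theta)-\lambda_0)\partial_ju$, the first term is $\mathcal M$.

This proves the expansion. By Schur's test its remainder contributes $O(\varsigma)$ in norm. The bound on $d_E$ follows from (i), from the inclusion $\sigma(\Op^A(\lambda^B))\subset f(\sigma(H^A))$, and from $f'(E)=1$.

\subsection{The choice of the phase of $u$}\label{phase}

The isochore Morse lemma \cite{CV} provides smooth area preserving coordinates $a=a_1+ia_2$ near $\theta_0$ in which $\lambda_0$ is a smooth function of $|a|^2$ with positive derivative. Comparing areas gives $|a|^2=I(\lambda_0)$, so $I$ is smooth up to $0$ and $I'(0)=1/m$. The Hamiltonian flow of $I(\lambda_0)$ has constant period on $\Sigma\setminus\{\theta_0\}$. Prolong the ray $a>0$ to a curve transversal to the level sets, and measure the angle by this flow. This extends $a$ to a diffeomorphism of $\Sigma$ onto a round disc, with
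\[
|a|^2=I(\lambda_0),\qquad\{a_1,a_2\}=1 .
\]

The angular average of $\mu$ is a smooth radial function. It is therefore of the form $\bar\mu(\lambda_0)$ with $\bar\mu$ smooth, and $\nu=I'\bar\mu$. In particular $\nu(0)=M/m$.

Replacing $u$ by $e^{is}u$ subtracts $\{\lambda_0,s\}=2\partial_\vartheta s/I'(\lambda_0)$ from $\mu$, where $\vartheta=\arg a$. This does not change $\bar\mu$ or $\nu$. Take
\[
s(a)=\frac1{2\pi}\int_0^{2\pi}t\,F(e^{it}a)\,dt,\qquad F=\tfrac12I'(\lambda_0)\big(\mu-\bar\mu(\lambda_0)\big).
\]
Then $\partial_\vartheta s=F$. From now on we may thus assume that
\begin{equation}\label{gauge}
\mu=\nu(\lambda_0)/I'(\lambda_0)\quad\text{on }\Sigma .
\end{equation}

By Stokes' formula, $\pi\nu(e)=\int_{\{\lambda_0\le e\}}\curl\mathcal A+\frac d{de}\int_{\{\lambda_0\le e\}}\mathcal M$. If $A^\Gamma=0$, complex conjugation shows that $\lambda_0$ is even while $\mathcal M$ and $\curl\mathcal A$ are odd. Then $\nu=0$ and $\mu=0$. This completes the proof of Theorem \ref{T3}.

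\section{The spectral islands}\label{S7}

Fix $E<E_3<E_4<E_*$, and let $f$ now be a flattening with $f(t)=t$ for $t\le E_4$ which is constant from some energy below $E_*$ on. Put $\lambda_f=f(\lambda_0)$, $\mu_f=f'(\lambda_0)\mu$, $\hh=\hh^A_{f,0}$ and $\Pi=D-A$. By Theorem \ref{T3}, $\sigma(H^A)\subset[-C\|B\|_\infty,\infty)$. We therefore consider only energies $e\le E$ at which $I$ and $\nu$ are defined.

\subsection{A model with ladder operators}

For a Schwartz function $g(\xi)=\int\check g(z)e^{-iz\cdot\xi}dz$, let $\Op(g)$ be the operator on $\mathcal H$ with kernel $\Lambda(x,y)\check g(x-y)$. Let $\iota(g):\ell^2(\Gamma)\to\mathcal H$ have the kernel $|\mathcal E|^{1/2}\Lambda(x,\gamma)\check g(x-\gamma)$. For smooth periodic $g$, let $\Op_\Gamma(g)$ be the magnetic matrix with coefficients $\check g(\alpha-\gamma)$. Set $\Op(1)=1$ and $\Op(\xi_j)=\Pi_j$. By \eqref{taylor},
\[
\hh=\Op_\Gamma(\lambda_f)+B\,\Op_\Gamma(\mu_f)+O(\varsigma).
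\]

In \eqref{stokes} we have $|\bar B-B(x)|\le\eta\langle|z|+|w|\rangle$. Expanding the exponential and using Schur's test gives $[B,\Op(g)]=O(\eta)$ and
\begin{align}
\Op(g)\Op(g')&=\Op(gg')+\tfrac i2B\,\Op(\{g,g'\})+O(\varsigma),\label{prod}\\
[\Op(g),\Op(g')]&=iB\,\Op(\{g,g'\})+O(\|B\|_\infty^3+\eta).\label{comm}
\end{align}
In \eqref{comm} the terms in $B^2$ cancel, because $(z\wedge w)^2$ is symmetric in $z$ and $w$. The same computation gives $B\iota(g)-\iota(g)B=O(\eta)$, and the analogues of \eqref{prod} for $\Op(g)\iota(g')$, $\iota(g)\Op_\Gamma(g')$ and $\Op_\Gamma(g)\Op_\Gamma(g')$. The formulas also hold when one of the symbols quantized by $\Op$ is affine, since
\begin{equation}\label{lin}
\Pi\,\Lambda(x,y)=\Lambda(x,y)\Big(D_x-(x-y)^\perp\!\int_0^1sB\big(y+s(x-y)\big)ds\Big).
\end{equation}
Finally, for real $\chi\in C_0^\infty(\Sigma)$, Poisson's formula gives
\begin{equation}\label{poisson}
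\iota(\chi)^*\iota(\chi)=\Op_\Gamma(\chi^2_{\rm per})+O(\|B\|_\infty),\qquad\iota(\chi)\iota(\chi)^*=\Op(\chi^2)+O(\|B\|_\infty),
\end{equation}
where $\chi^2_{\rm per}$ is the periodization of $\chi^2$.

The restriction of $a$ to $\{\lambda_0\le E_4\}$ extends to an area preserving diffeomorphism of $\R^2$ which is the identity outside a compact set. Indeed, $a^{-1}$ on a closed round disc is isotopic to the identity through area preserving embeddings: use $t^{-1}(a^{-1}(t\,\cdot)-\theta_0)$, translations, and the connectedness of $SL_2(\R)$. Such an isotopy is Hamiltonian, and we cut off its Hamiltonian.

We keep the notation $a$ for the extension. Thus $a-(\xi_1+i\xi_2)\in C_0^\infty$, and $\{a,\bar a\}=-2i$ everywhere. Let
\[
\ba=\Op(a),\qquad\mathcal N=\ba^*\ba,\qquad L_e=\mathcal N+\big(1+\nu(e)\big)B-I(e).
\]
The operators $\ba$ and $\ba^*$ are closed on $\{v:\Pi v\in L^2\}$, because $\|(\Pi_1\pm i\Pi_2)v\|^2=\|\Pi v\|^2\mp\langle v,Bv\rangle$. By \eqref{comm},
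\begin{equation}\label{ccr}
\ba\ba^*=\mathcal N+2B+O(\|B\|_\infty^3+\eta).
\end{equation}

\begin{lemma}\label{transfer}
Let $\|B\|_\infty$ be small. If $e\in\sigma(H^A)$, then $\dist(0,\sigma(L_e))\le C\varsigma$. If $t\in\sigma_\ess(L_e)$ and $|t|$ is small, then $\dist(e,\sigma_\ess(H^A))\le C(|t|+\varsigma)$.
\end{lemma}

\begin{proof}
Write $O^*(\varsigma)$ for an operator $R_0+\Pi_1R_1+\Pi_2R_2$ with $\|R_j\|\le C\varsigma$. Apply \eqref{prod} twice, moving $B$ to the right before applying $\ba^*$. This gives
\begin{equation}\label{Niota}
(\mathcal N+B)\,\iota(g)=\iota(|a|^2g)+\tfrac i2B\,\iota(\{|a|^2,g\})+O^*(\varsigma),
\end{equation}
and likewise with $\Op$ in place of $\iota$.

Let $\chi$ be a real smooth function of $\lambda_0$, supported in $\{\lambda_0<E_4\}\subset\Sigma$ and equal to $1$ on $\{\lambda_0\le E_3\}$. Put
\[
q_0=\chi\,\frac{I(\lambda_0)-I(e)}{\lambda_0-e},\quad q_1=\frac{\chi\nu(e)-q_0\mu}{\lambda_0-e},\qquad
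p_0=\chi\,\frac{\lambda_0-e}{I(\lambda_0)-I(e)},\quad p_1=\frac{\chi\mu-\nu(e)p_0}{I(\lambda_0)-I(e)} .
\]
By \eqref{gauge} these are smooth functions of $\lambda_0$ and $e$. Their brackets with $|a|^2$ and with $\lambda_f$ vanish, so
\begin{align}
L_e\,\iota(\chi)&=\big(\iota(q_0)+B\iota(q_1)\big)(\hh-e)+O^*(\varsigma),\label{int1}\\
\iota(\chi)(\hh-e)&=L_e\big(\iota(p_0)+\iota(p_1)B\big)+O^*(\varsigma).\label{int2}
\end{align}

Let $e\in\sigma(H^A)$, and let $w_j$ be a normalized Weyl sequence for $\hh$ at $e$. We can write $1=\chi^2_{\rm per}+q\,(\lambda_f-e)$ with $q$ smooth and periodic. So \eqref{poisson} gives $\liminf\|\iota(\chi)w_j\|\ge c>0$. For a large constant $C_0$ the operators $(L_e+C_0)^{-1/2}\Pi_k$ are uniformly bounded. Hence \eqref{int1} gives
\[
\limsup\|(L_e+C_0)^{-1/2}L_e\,\iota(\chi)w_j\|\le C\varsigma ,
\]
and the first claim follows from the spectral theorem.

Now let $v_j$ be a normalized, weakly null Weyl sequence for $L_e$ at $t$. Then $\|\Pi v_j\|\le C$. Take $\zeta\in C_0^\infty(\R^2)$ equal to $1$ near $0$, and put $\zeta_R=\zeta(\cdot/R)$. Since $\Op(g)=\int\check g(z)e^{-iz\cdot\Pi}dz$, we have $\|v_j-\Op(\zeta_R)v_j\|\le C/R$. Fix $R$ so large that this is at most $\frac12$ and that $\zeta_R=1$ on the support of $\chi$.

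Then $\zeta_R=\chi^2+q'(|a|^2-I(e))$ with $q'\in C_0^\infty$. By \eqref{poisson} and the adjoint of \eqref{Niota}, we get $\liminf\|\iota(\chi)^*v_j\|\ge c>0$ when $|t|$ and $\|B\|_\infty$ are small. The adjoint of \eqref{int2} gives
\[
\limsup\|(\hh-e)\iota(\chi)^*v_j\|\le C(|t|+\varsigma).
\]
The sequence $\iota(\chi)^*v_j$ is weakly null, so $\hh$ has essential spectrum within $C(|t|+\varsigma)$ of $e$. Below $E_4$, the operators $\hh$ and $H^A$ are unitarily equivalent.
\end{proof}

We shall use two standard facts. For a closed densely defined $c$, the operators $c^*c$ and $cc^*$ have the same non-zero spectrum and the same non-zero essential spectrum. For self-adjoint $X$ and $y_-\le Y\le y_+$, one has $\sigma(X+Y)\subset\sigma(X)+[y_-,y_+]$, and likewise for $\sigma_\ess$.

\subsection{Proof of Theorem \ref{T4} (i)}

Here $\eta\le2\kappa\beta$, so \eqref{ccr} gives $\|\ba\ba^*-\mathcal N-2\beta\|\le\rho:=C(\beta^3+\kappa\beta)\le\beta$. Thus each non-zero $t\in\sigma(\mathcal N)$ lies within $\rho$ of $2\beta+t'$ for some $t'\in\sigma(\mathcal N)$. Each such step lowers $t$ by at least $\beta$, so the iteration ends at $0$. Hence $|t-2l\beta|\le l\rho$ for some $l\le t/\beta$.

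The set $\sigma_\ess(\mathcal N)$ is not empty. Indeed, for $0\ne g\in C_0^\infty$ the vectors $\Lambda(\cdot,\gamma)\tau_\gamma g$ tend weakly to $0$ and have bounded energy by \eqref{lin}. The same descent then shows that $0\in\sigma_\ess(\mathcal N)$. Going upwards, $\sigma_\ess(\mathcal N)$ meets each interval $|t-2l\beta|\le l\rho$.

Finally, $L_e=\mathcal N+(1+\nu(e))\beta-I(e)+O(\kappa\beta)$, and only indices with $l\beta\le C$ are relevant. For these, $l\rho\le C(\beta^2+l\kappa\beta)$. Both assertions follow from Lemma \ref{transfer}. \qed

\subsection{Proof of Theorem \ref{T4} (ii)}

If $b$ is constant, (i) applies. Assume that it is not.

\textbf{Step 1.} Let $\phi$ be a smooth real function with
\begin{equation}\label{phi}
\sup\phi-\inf\phi\le C,\qquad|\nabla\phi|\le C\kappa\epsilon,\qquad|\nabla^2\phi|\le C\kappa\epsilon^2 .
\end{equation}
We claim that $c=e^\phi\ba e^{-\phi}$ satisfies
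\begin{equation}\label{ccr2}
\|[c,c^*]-2B\|\le\rho:=C(\epsilon^3+\kappa\epsilon^2).
\end{equation}
We have $e^\phi\Pi e^{-\phi}=\Pi+i\nabla\phi$. Also,
\[
e^{\phi(x)-\phi(y)}=1+\nabla\phi(x)\cdot(x-y)+r(x,y),\qquad |r|+|\nabla r|\le C\kappa\epsilon^2\langle x-y\rangle^2 .
\]
Therefore $c=\ba+d$ with $d=i\sum_j(\partial_j\phi)\Op(\partial_ja)+R$. By \eqref{lin}, the operators $R$, $\Pi_kR$ and $R\Pi_k$ are $O(\kappa\epsilon^2)$. Moreover $d=O(\kappa\epsilon)$, $[\partial_j\phi,\ba^*]=O(\kappa\epsilon^2)$ and $[\Op(\partial_ja),\ba^*]=O(\epsilon)$. So $[d,\ba^*]$ and $[d,d^*]$ are $O(\kappa\epsilon^2)$, and \eqref{ccr2} follows from \eqref{ccr}.

\textbf{Step 2.} Let $e\in\sigma(H^A)$. By Lemma \ref{transfer} there is $t=O(\epsilon^2)$ such that
\[
0\in\sigma(\mathcal N+B-G),\qquad G(x)=I(e)+t-\nu(e)B(x).
\]
It suffices to find $l$ and $x$ with $|G(x)-(2l+1)B(x)|\le C_1\epsilon^2$, where $C_1$ is a large constant. Suppose that there are none. Then each function $G-(2l+1)B$ has constant sign. We cannot have $G<B-C_1\epsilon^2$, because $\mathcal N\ge0$. So for some $l\ge1$,
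\begin{equation}\label{gap}
(2l-1)B+C_1\epsilon^2<G<(2l+1)B-C_1\epsilon^2\quad\text{on }\R^2 .
\end{equation}

Hence $G$ is comparable to $l\epsilon$, and $l\epsilon\le C$. Comparing \eqref{gap} at points where $B$ is close to $B_+$ and to $B_-$ gives $(2l-1+\nu(e))(B_+-B_-)\le2B_-$, so $l\kappa\le C$. Consequently $l\rho\le C\epsilon^2$, and $\phi=\frac k2\log G$ satisfies \eqref{phi} for $0\le k\le l+1$. None of these constants depends on $C_1$.

\textbf{Step 3.} Put $c_k=G^{k/2}\ba\,G^{-k/2}$ and $\ba_k=c_kG^{-1/2}=G^{-1/2}c_{k+1}$. By \eqref{ccr2},
\[
\ba_k\ba_k^*-\ba_{k+1}^*\ba_{k+1}=G^{-1/2}[c_{k+1},c_{k+1}^*]G^{-1/2}=2B/G+R_k,\qquad\|R_k\|\le\rho':=\rho/\inf G .
\]
Let $s_-$ and $s_+$ be the infimum and supremum of $B/G$. The operator $G^{-1/2}(\mathcal N+B-G)G^{-1/2}$ equals $\ba_0^*\ba_0+B/G-1$ and is not invertible. So there is $t_0\in\sigma(\ba_0^*\ba_0)\cap[1-s_+,1-s_-]$.

If $t_k\in\sigma(\ba_k^*\ba_k)$ is positive, it belongs to $\sigma(\ba_k\ba_k^*)$. There is then $t_{k+1}\in\sigma(\ba_{k+1}^*\ba_{k+1})$ with $t_k-t_{k+1}\in[2s_--\rho',2s_++\rho']$. As long as this continues,
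\[
1-(2k+1)s_+-k\rho'\le t_k\le1-(2k+1)s_-+k\rho' .
\]
By \eqref{gap}, both $1-(2l-1)s_+$ and $(2l+1)s_--1$ are at least $C_1\epsilon^2/\sup G$. For large $C_1$ this exceeds $l\rho'$. Thus $t_0,\dots,t_{l-1}$ are positive and $t_l<0$, contradicting $\ba_l^*\ba_l\ge0$. \qed

\subsection{Proof of Theorem \ref{T4} (iii)}

One inclusion follows from (ii) and the expansion of $e_l(\beta)$. For the other, fix $l$. We show that $((2l+1)m+M)B(x_0)$ is within $O(\epsilon^2)$ of $\sigma(H^A)$, uniformly in $x_0$. By Theorem \ref{T3} it is enough to find a quasimode for
\[
T=\sum_\gamma\big(\check\lambda_f(\gamma)+B\,\check\mu_f(\gamma)\big)e^{-i\gamma\cdot\Pi}.
\]
After conjugation by $e^{i\theta_0\cdot x}$ and a linear change of variables of determinant one, we may assume that $\theta_0=0$ and $\lambda_0(\xi)=m|\xi|^2+O(|\xi|^3)$.

Put $h=\sqrt\epsilon$, $X=hx$ and $\mathsf b=B_0+\kappa b$. Then $\Pi=hP$, where $P=D_X-\tilde A$ and $\curl\tilde A=\mathsf b(hX)$. Taylor's formula for the unitary groups $e^{-is\gamma\cdot\Pi}$ gives
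\begin{equation}\label{Ltaylor}
\|\epsilon^{-1}Tv-\mathcal Lv\|\le Ch^2\max_{k\le4}\|P_{j_1}\cdots P_{j_k}v\|,
\end{equation}
where
\[
\mathcal L=m|P|^2+M\mathsf b(hX)+h\,q_3(P)+h\,\mathsf b(hX)\,q_1(P)
\]
and $q_k$ is a symmetrically ordered homogeneous polynomial of degree $k$.

\textbf{Step 1: a state centred at one point.} Let $p_0=hx_0$, $b_0=\mathsf b(hp_0)$ and $e_0=((2l+1)m+M)b_0$. Put
\[
P^0=D-\tfrac12b_0X^\perp,\qquad K=D+\tfrac12b_0X^\perp,\qquad L_0=m|P^0|^2+Mb_0 .
\]
The components of $K$ commute with those of $P^0$. Let $g$ be the normalized ground state of $|K|^2$ in the Landau level $\ker(L_0-e_0)$. It is a Schwartz function, and $\langle g,e^{-iz\cdot K}g\rangle=e^{-b_0|z|^2/4}$.

For $p$ with $\mathsf b(hp)=b_0$, put $w=(\nabla\mathsf b)(hp)$ and $\mathcal T_p=\tilde\Lambda(\cdot,p)\tau_p$, where $\tilde\Lambda$ is the phase factor of $\tilde A$. Write $O_{\mathscr S}$ for bounds in all Schwartz seminorms. By \eqref{lin}, for $g'$ in a bounded set of Schwartz functions,
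\[
P\,\mathcal T_pg'=\mathcal T_p\big(P^0g'-\tfrac h3(w\cdot X)X^\perp g'+O_{\mathscr S}(h^2)\big).
\]
Hence $\mathcal L\,\mathcal T_pg'=\mathcal T_p\big(L_0g'+hL_1g'+O_{\mathscr S}(h^2)\big)$, where $L_1$ is the Weyl ordered polynomial
\[
-\tfrac{2m}3(w\cdot X)(X^\perp\!\cdot P^0)+M\,w\cdot X+q_3(P^0)+b_0q_1(P^0).
\]
Substitute $X^\perp=(K-P^0)/b_0$ and $w\cdot X=w^\perp\!\cdot X^\perp$. Terms which are odd in $P^0$ have zero compression to a Landau level. The even terms are
\[
\frac{2m}{3b_0^2}\Big((w^\perp\!\cdot K)|P^0|^2+(w^\perp\!\cdot P^0)(K\cdot P^0)\Big)+\frac M{b_0}\,w^\perp\!\cdot K .
\]
On our level the symmetrized product $P^0_jP^0_k$ compresses to $\frac12(2l+1)b_0\delta_{jk}$. So $L_1$ compresses to $c_0\,w^\perp\!\cdot K$, with $c_0=e_0/b_0^2$.

The vector $(L_1-c_0w^\perp\!\cdot K)g$ is thus a finite sum of Schwartz eigenfunctions of $L_0$ from other levels. We can therefore find $g_1=O_{\mathscr S}(1)$, affine in $w$, such that
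\begin{equation}\label{coh}
(\mathcal L-e_0)\,\mathcal T_p(g+hg_1)=hc_0\,\mathcal T_p(w^\perp\!\cdot K)g+\mathcal T_p\,O_{\mathscr S}(h^2).
\end{equation}

Let $R=c|w(p_0)|/h$, where $c>0$ is a small constant, and let $R_1$ be a large constant chosen below. If $R\le R_1$, then $w(p_0)=O(h)$. In that case \eqref{coh} at $p=p_0$ provides the required quasimode.

\textbf{Step 2: superposition along the level curve.} Let $R>R_1$. Solve $p'=w^\perp/|w|$ with $p(0)=p_0$. Along this curve $\mathsf b(hp)=b_0$ and $|w'|\le Ch$. If $c$ is small, the solution exists for $|s|\le R$, and there $|w|$ is comparable to $|w(p_0)|$ and $|p''|\le1/(4R)$. In particular $|p(s)-p(s')|\ge\frac12|s-s'|$. For any family $g_s=O_{\mathscr S}(1)$ this implies
\begin{equation}\label{orth}
|\langle\mathcal T_{p(s)}g_s,\mathcal T_{p(s')}g_{s'}\rangle|\le C\langle s-s'\rangle^{-2}.
\end{equation}

Put $\mathcal U_s=\exp\big(i\int_0^s\tilde A(p)\cdot p'\big)\,\mathcal T_{p(s)}$. Stokes' formula gives
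\[
\partial_s\,\mathcal U_sg=\mathcal U_s\big(-i\,p'\!\cdot Kg+O_{\mathscr S}(h)\big).
\]
Take a real $\zeta\in C_0^\infty((-1,1))$, $\zeta\ne0$, and set
\[
v=\int\zeta(s/R)\,\mathcal U_s\big(g+hg_1(s)\big)\,ds .
\]
After multiplication by the phase in $\mathcal U_s$, the right side of \eqref{coh} equals $ihc_0|w|\,\partial_s\mathcal U_sg+\mathcal U_sO_{\mathscr S}(h^2)$. We integrate by parts, using $\partial_s\big(\zeta(s/R)|w|\big)=O(h)$. Together with \eqref{orth} this yields
\[
\|(\mathcal L-e_0)v\|\le Ch^2\sqrt R,\qquad\|P_{j_1}\cdots P_{j_k}v\|\le C\sqrt R\quad(k\le4).
\]

It remains to bound $\|v\|$ from below. When $R\to\infty$, both $h\le C/R$ and the curvature of the curve tend to $0$. By Stokes' formula,
\[
\mathcal U_s^{-1}\mathcal U_{s+t}\,g-e^{-it\,p'(s)\cdot K}g\longrightarrow0\quad\text{in }L^2,
\]
uniformly in $s$ and locally uniformly in $t$. By \eqref{orth} and dominated convergence,
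\[
R^{-1}\|v\|^2-\int\zeta^2\,ds\int e^{-b_0t^2/4}\,dt\longrightarrow0 ,
\]
uniformly in all the data. For large $R_1$ we thus have $\|v\|\ge c'\sqrt R$ with $c'>0$. By \eqref{Ltaylor}, $\|(T-\epsilon e_0)v\|\le C\epsilon^2\|v\|$. This completes the proof of Theorem \ref{T4}. \qed

\end{document}
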